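\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Minimally-intersecting origami pairs, two bands at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_g$ be the closed orientable surface of genus $g\geq 3$. Aougab, Menasco and Nieland constructed factorially many mapping class group orbits of filling pairs on $S_g$ with $2g-1$ intersection points, all of the same sign. We give a short proof of their theorem, which does not distinguish odd from even genus and gives $(g-2)!$ orbits for every $g\geq 3$. The proof attaches bands to an annulus two at a time: the first band splits a boundary circle, and the second joins it up again.
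\end{abstract}

\maketitle

\section{Introduction}

Two simple closed curves in minimal position on the closed orientable surface $S_g$ form a \emph{filling pair} if they cut $S_g$ into disks. An Euler characteristic count shows that they must then meet at least $2g-1$ times. Aougab and Huang \cite{AH} showed that this bound is attained by exponentially many mapping class group orbits of pairs.

Aougab, Menasco and Nieland \cite[Theorem 1.1]{AMN} found factorially many such orbits in which all the intersections have the same sign: at least $(g-2)!$ for odd $g\geq 3$, and at least $(g-5)(g-3)!$ for even $g>2$. This note gives a simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
For every $g\geq 3$ there are at least $(g-2)!$ distinct $\Mod^{\pm}(S_g)$-orbits of filling pairs $(\alpha,\beta)$ with
\[ \iota(\alpha,\beta)=|\hat\iota(\alpha,\beta)|=2g-1. \]
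\end{theorem}

The idea is to keep $\beta$ fixed and to grow $\alpha$ as an arc, closing it up only at the very end. Both curves are then automatically connected, and all that has to be controlled is the number of boundary circles of a neighborhood of their union. After a check in genus three, this takes nothing more than the fact that a band splits one circle or merges two.

\subsection{Origamis and earlier work}

As in \cite{AMN}, we call a pair as in Theorem \ref{main} a \emph{minimal origami pair}. Its dual square-tiling is an origami in the stratum $\mathcal H(2g-2)$ with $2g-1$ squares, one horizontal cylinder and one vertical cylinder. Jeffreys \cite{J} constructed such origamis in each non-hyperelliptic component of the stratum, and Chang \cite{C} gave an upper bound for their number.

The proof in \cite{AMN} builds permutations in odd genus and traces the cycles of a commutator. It passes to even genus by a second construction with its own cycle computation, and then determines, case by case, which of the permutations are conjugate under cyclic relabeling. Aougab, Friedman-Brown, Jeffreys and Ma \cite{AFJM} adapted the first construction to even genus, where it gives $(g-4)!$ origamis in each non-hyperelliptic component. Chang and Menasco \cite{CM} gave a geometric construction, with one scheme for each parity, which attaches $1$-handles to a neighborhood of a pair on the torus; they do not obtain a factorial count.

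We borrow from both approaches. The encoding by a permutation and the genus three example come from \cite{AMN}. So does the move that inserts two consecutive labels side by side, which is used there once, to pass from odd to even genus. Counting boundary components as handles are attached is the method of \cite{CM}. What is added here is that, from a suitable starting point, the move can be made in \emph{any} available position and repeated indefinitely, and that the labels can afterwards be read off from the curves. No result of these papers is used in the proof.

\subsection{Outline}

Section \ref{prelim} recalls two standard facts, and Section \ref{perms} builds a pair of curves from a permutation. Theorem \ref{main} is proved in Section \ref{construction}. Section \ref{further}, which is not needed for that proof, shows that the bound survives if the two curves may be interchanged, and that the true number of orbits is $g^{2g}e^{O(g)}$.

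\section{Preliminaries}\label{prelim}

We write $\iota$ and $\hat\iota$ for the geometric and algebraic intersection numbers, and $\Mod^{\pm}(S_g)$ for the group of isotopy classes of all homeomorphisms of $S_g$. Curves are unoriented. Following \cite[Section 2]{AMN}, pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ are in the same orbit if a homeomorphism takes $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$, up to isotopy.

If two pairs of essential, non-isotopic simple closed curves are in minimal position and are isotopic curve by curve, then one ambient isotopy takes the first pair to the second \cite[Lemma 2.9]{FM}. So for filling pairs in the same orbit, the homeomorphism can be chosen to take $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$ exactly.

A \emph{band} is a rectangle attached to the boundary of an oriented surface along two opposite sides, its \emph{feet}, so that the orientation extends. A band with its feet on different boundary circles merges them into one. A band with both feet on the same circle splits it in two: the feet cut the circle into two arcs, and each arc is closed up by one side of the band. In particular, the portions of the boundary on either side of a foot end up on different circles.

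\section{Filling pairs from permutations}\label{perms}

Let $\tau$ be an $n$-cycle on $\{1,\dots,n\}$. Take an annulus $[-1,1]\times\beta$, pictured with its core $\beta$ running upward, and mark points $1,\dots,n$ on $\beta$ in the cyclic order $\tau$. A point $x\in\beta$ has a \emph{left side} $(-1,x)$ and a \emph{right side} $(1,x)$. For $x=1,\dots,n-1$, attach a band from the right side of $x$ to the left side of $x+1$, and call the result $N'(\tau)$. One more band, from the right side of $n$ to the left side of $1$, gives a surface $N(\tau)$. The cores of the $n$ bands and the segments $[-1,1]\times\{x\}$ form a simple closed curve $\alpha$, which crosses $\beta$ at $1,2,\dots,n$ in that order.

\begin{lemma}\label{closing}
Let $n=2g-1$. Suppose that $N'(\tau)$ has exactly two boundary circles, one through the left side of $1$ and the other through the right side of $n$. Then $\partial N(\tau)$ is connected, and capping it with a disk makes $(\alpha,\beta)$ a minimal origami pair on $S_g$.
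\end{lemma}

\begin{proof}
The last band merges the two circles. The capped surface has Euler characteristic $1-n=2-2g$, so it is $S_g$. Since $\alpha$ always crosses $\beta$ from left to right, $|\hat\iota(\alpha,\beta)|=n=|\alpha\cap\beta|$, so the curves are essential and in minimal position. As $N(\tau)$ is a regular neighborhood of $\alpha\cup\beta$, their complement is a disk.
\end{proof}

The boundary is easy to trace. If $y=\tau(x)$, let $L_{xy}$ and $R_{xy}$ be the left and right copies of the \emph{arc} $xy$ of $\beta$. We travel up the left copies and down the right copies, and cross a band whenever we reach one. In $N(\tau)$, with labels read modulo $n$, this gives the rule
\begin{equation}\label{rule}
L_{*,y}\to R_{*,y-1},\qquad R_{x,*}\to L_{x+1,*},
\end{equation}
where each $*$ is the label determined by $\tau$. In $N'(\tau)$ the last band is missing, so there are two exceptions: $L_{*,1}\to L_{1,*}$ and $R_{n,*}\to R_{*,n}$.

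Call two points of $\alpha\cap\beta$ \emph{twins} if they are neighbors along both curves, and call a point \emph{single} if it has no twin. These notions involve neither labels nor orientations.

\begin{lemma}\label{twins}
If $n\geq 3$ and $\partial N(\tau)$ is connected, then no point has two twins.
\end{lemma}

\begin{proof}
Otherwise $\beta$ passes consecutively through $x-1,x,x+1$, in this order or its reverse. By \eqref{rule}, either $L_{x,x+1}\to R_{x-1,x}$ or $L_{x+1,x}\to R_{x,x-1}$ then closes up into a boundary circle, which misses the other $2n-2$ copies of arcs.
\end{proof}

\section{The main construction}\label{construction}

Start with the $5$-cycle $\tau=(2,3,1,4,5)$. The rule above shows that $N'(\tau)$ has two boundary circles:
\begin{align*}
C&:\quad L_{31}\to L_{14}\to R_{23}\to L_{31},\\
D&:\quad L_{45}\to R_{14}\to L_{23}\to R_{52}\to R_{45}\to L_{52}\to R_{31}\to L_{45}.
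\end{align*}
Call the arcs $45$ and $52$ \emph{free}, and likewise all arcs into which they are later subdivided. The circle $C$ passes through the left side of $1$. It avoids the right side of $5$ and both copies of every free arc.

Suppose that an $n$-cycle $\tau$ is obtained from the starting cycle by inserting $6,\dots,n$ into free arcs. None of the new bands touches $C$, so $C$ is still a boundary circle of $N'(\tau)$, and it avoids the right side of $n$. Call $\tau$ \emph{good} if $N'(\tau)$ has exactly one other boundary circle, which we again denote by $D$. Thus Lemma \ref{closing} applies to every good cycle of odd length.

\begin{lemma}\label{step}
Let $\tau$ be a good $n$-cycle and let $e$ be any free arc. Then inserting $n+1$ and $n+2$ into $e$, in a suitable order, gives a good $(n+2)$-cycle.
\end{lemma}

\begin{proof}
Put $n+1$ in $e$, and attach the band from the right side of $n$ to the left side of $n+1$. Both feet lie on $D$, so $D$ splits into two circles, and the left copies of the two halves of $e$ lie on different ones. The right side of $n+1$ lies on one of these two circles. Put $n+2$ in the half of $e$ whose left copy lies on the other. The band from the right side of $n+1$ to the left side of $n+2$ then merges the two circles again.
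\end{proof}

The construction is to apply Lemma \ref{step} a total of $g-3$ times, inserting the blocks $\{6,7\}$, $\{8,9\},\dots$, $\{2g-2,2g-1\}$ in turn, and never choosing the arc inside an earlier block. The result is a good cycle of the form
\begin{equation}\label{form}
\tau=(2,3,1,4,\,u,\,5,\,v),
\end{equation}
where $u$ and $v$ are possibly empty strings of blocks.

\subsection{Examples}

For $g=4$ the two free arcs give $(2,3,1,4,6,7,5)$ and $(2,3,1,4,5,7,6)$. For $g=5$ each of these can be extended in three ways, and the entries after $2,3,1,4$ are
\[
89\,67\,5,\qquad 67\,98\,5,\qquad 67\,5\,89,\qquad 98\,5\,76,\qquad 5\,89\,76,\qquad 5\,76\,98.
\]

\subsection{Proof of Theorem \ref{main}}

There are $2$ places for the first block, $3$ for the second, and so on, up to $g-2$ for the last. Different choices give different cycles, since the earlier stages are recovered by deleting blocks. So we have $(g-2)!$ good cycles of length $n=2g-1$, and by Lemma \ref{closing} each gives a minimal origami pair. This settles $g=3$. For $g\geq 4$ it remains to show that the pairs lie in different orbits. By Section \ref{prelim}, it is enough to recover $\tau$ from the unlabeled, unoriented curves $\alpha$ and $\beta$.

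In \eqref{form}, the points $2$ and $3$ are twins, as are the two points of each block. By Lemma \ref{twins}, the remaining points $1,4,5$ can be twins only of one another. Since $n\geq 7$, the point $1$ is therefore single, while $4$ and $5$ are either twins or both single. Hence \emph{$1$ is the only single point whose two neighbors on $\alpha$ both have twins.}

The neighbors of $1$ on $\beta$ are $3$ and $4$. Along $\alpha$ they are at distance two and three from $1$, respectively, so the point $3$ is determined too. The short way from $1$ to $3$ along $\alpha$ now gives the direction of $\alpha$, and with it all the labels. The arc from $3$ to $1$ gives the direction of $\beta$, and with it $\tau$. \qed

\section{Further orbits}\label{further}

Lemma \ref{step} uses only the properties of $C$ listed at the start of Section \ref{construction}. A second starting cycle with these properties lets us forget the order of the two curves.

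\begin{proposition}
Theorem \ref{main} remains true if $(\alpha,\beta)$ and $(\beta,\alpha)$ are regarded as the same pair.
\end{proposition}

\begin{proof}
The case $g=3$ needs no further argument. The two examples for $g=4$ have different numbers of single points, namely three and one. For $g\geq 5$ it suffices to find $(g-2)!$ more orbits of ordered pairs.

Start from $(3,1,5,2,4)$, with free arcs $52$ and $43$. The boundary circles of $N'$ are
\begin{align*}
C&:\quad L_{31}\to L_{15}\to R_{24}\to L_{31},\\
D&:\quad L_{52}\to R_{31}\to L_{43}\to R_{52}\to R_{15}\to L_{24}\to R_{43}\to L_{52},
\end{align*}
so the same construction gives $(g-2)!$ good cycles $(3,1,5,u,2,4,v)$. We again use Lemma \ref{twins} to find the single points. If $v$ is nonempty, they are $1,\dots,5$. Then $3$ is the middle one along $\alpha$, and $1$ is its only single neighbor on $\beta$. If $v$ is empty, they are $1,2,5$. Then $5$ is the only single point whose neighbors on $\alpha$ both have twins, $1$ is its only single neighbor on $\beta$, and $3$ is the other neighbor of $1$ on $\beta$. In both cases $1$ and $3$ are determined, and so is $\tau$.

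A pair of this family can have the same number of single points as a pair from \eqref{form} only if that number is three. In that case, consider the single point whose neighbors on $\alpha$ both have twins, and its only single neighbor on $\beta$. Their distance along $\alpha$ is three in \eqref{form}, but four in the new family, because $n\geq 9$. So the two families have no orbit in common.
\end{proof}

Finally, nothing in the proof of Lemma \ref{step} requires $n+1$ and $n+2$ to lie in the same arc.

\begin{proposition}
For $g\geq 3$, the number $O_g$ of orbits of minimal origami pairs, ordered or not, satisfies
\[ \frac{(g-2)!\,(g-3)!}{8(2g-1)}\leq O_g\leq (2g-2)!. \]
In particular, $O_g=g^{2g}e^{O(g)}$.
\end{proposition}

\begin{proof}
A good cycle of length $n=2h-1$ has $m=2h-4$ free arcs. Number them in the order in which their left copies occur along $D$, starting from the right side of $n$. If we put $n+1$ in the $i$th arc, then $D$ splits into circles carrying $i$ and $m+1-i$ left copies of free arcs. We may put $n+2$ in any free arc whose left copy is on the circle missing the right side of $n+1$. So there are at least
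\[ \sum_{i=1}^{m}\min(i,\,m+1-i)=(h-1)(h-2) \]
good extensions. Multiplying over $3\leq h<g$ gives at least $(g-2)!\,(g-3)!$ good cycles of length $2g-1$.

An orbit accounts for at most $8(2g-1)$ cycles, since a cycle is determined by choosing which curve is $\alpha$, the directions of both curves, and the point $1$. Conversely, every minimal origami pair has a regular neighborhood of the form $N(\tau)$, and there are $(2g-2)!$ cycles $\tau$ of length $2g-1$.
\end{proof}

\end{document}
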